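# Return to equilibrium at weak coupling without a cluster expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Roeck and Kupiainen proved that a finite quantum system, weakly coupled to a free Bose field, converges to a unique steady state if the field correlations are integrable in time and the Markov approximation is mixing. Their proof is a polymer expansion. We give a short, self-contained proof under the same hypotheses, and we recover their rate of convergence. The multi-time correlation functions of the small system are bounded by 1 and satisfy a closed linear equation. One application of Duhamel's formula turns this equation into a three-term scalar inequality, from which the theorem follows.

## 1. Results

### 1.1 The model

We use the setting of [1]. Let $H_S$ and $D_1,\dots,D_J$ be Hermitian matrices on a finite-dimensional Hilbert space. Matrices carry the trace norm $\|\cdot\|$, and linear maps on matrices carry the induced norm.

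In a finite box $\Lambda$, the reservoir consists of finitely many oscillators:
$$
H_R=\sum_q\omega(q)a_q^*a_q,\qquad \Phi_j=\sum_q\big(\phi_j(q)a_q^*+\overline{\phi_j(q)}\,a_q\big).
$$
The Hamiltonian
$$
H=H_S+H_R+\lambda V,\qquad V=\sum_jD_j\otimes\Phi_j,
$$
is self-adjoint on the domain of $H_R$. By rescaling the $\phi_j$, we may assume that each $D_j$ has operator norm 1.

The reservoir starts in the gauge-invariant Gaussian state $\rho_R$ with given mean occupation numbers $\eta(q)$, not necessarily thermal. This state is diagonal in the occupation number basis. It obeys Wick's rule: odd moments of the fields vanish, and even moments are sums over pairings of products of two-point functions.

With $\Phi_j(t)=e^{itH_R}\Phi_je^{-itH_R}$, the functions
$$
f^\Lambda_{jk}(t)=\operatorname{Tr}[\rho_R\Phi_j(t)\Phi_k]
$$
are assumed to converge to limits $f_{jk}(t)$, uniformly on compact sets, as $\Lambda\nearrow\mathbb Z^d$. The reduced evolution of a density matrix $\rho_0$ is
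$$
\rho_t=\lim_\Lambda\operatorname{Tr}_R\big[e^{-itH}(\rho_0\otimes\rho_R)e^{itH}\big].
$$
Lemma 1 shows that this limit exists. The first hypothesis is:

**(A1)** The function $h(r)=\sum_{j,k}|f_{jk}(r)|$ is integrable on $[0,\infty)$.

For $\alpha=(j,k,\pm)$, define maps on matrices by
$$
\begin{aligned}
M_{jk+}\,x&=D_kx,& F_{jk+}(r)\,x&=-f_{jk}(r)\,[D_j,x],\\
M_{jk-}\,x&=xD_k,& F_{jk-}(r)\,x&=\overline{f_{jk}(r)}\,[D_j,x].
\end{aligned}
$$
They satisfy
$$
\|M_\alpha\|\le1,\qquad \sum_\alpha\|F_\alpha(r)\|\le4h(r),\qquad \operatorname{Tr}\big(F_\alpha(r)x\big)=0. \tag{1}
$$
Let $L_0=-i[H_S,\cdot\,]$. The free evolution $W_t=e^{tL_0}$ is an isometry. The Redfield generator $G$ and the Davies generator $L$ are
$$
G=\sum_\alpha\int_0^\infty F_\alpha(r)W_rM_\alpha W_{-r}\,dr,\qquad
L=\lim_{T\to\infty}\frac1T\int_0^TW_{-s}GW_s\,ds .
$$
In [1] the first integrand is $W_{-r}F_\alpha(r)W_rM_\alpha$. It is conjugate to ours by $W_r$, so it gives the same $L$. The second hypothesis is:

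**(A2)** Zero is a simple eigenvalue of $L$, and all other eigenvalues have negative real part.

The range of $L$ consists of traceless matrices. So, by (A2), the restriction of $L$ to traceless matrices has only eigenvalues with negative real part, and $\ker L$ is spanned by a matrix $\rho^L$ of trace one. Also, $L$ commutes with $W_t$. Hence the semigroup
$$
P_t=e^{t(L_0+\lambda^2L)}=W_te^{\lambda^2tL}
$$
satisfies, for some $\gamma>0$ and $C<\infty$ independent of $\lambda$ and $t\ge0$,
$$
P_t\rho^L=\rho^L,\qquad \|P_t\|\le C,\qquad \|P_tx\|\le Ce^{-2\gamma\lambda^2t}\|x\|\quad\text{if }\operatorname{Tr}x=0. \tag{2}
$$

### 1.2 The theorems

A *weight* is a nondecreasing function $w:\mathbb R\to[1,\infty)$ such that $w=1$ on $(-\infty,0]$ and $w(s+t)\le w(s)w(t)$. We specify weights by their values for $t>0$. Put
$$
\varepsilon_w=\varepsilon_w(\lambda)=\lambda^2+\int_0^\infty h(r)\,w(r)\min(1,\lambda^2r)\,dr .
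$$
If $\int_0^\infty hw<\infty$, then $\varepsilon_w\to0$ as $\lambda\to0$, by dominated convergence. By (A1), this applies to the constant weight $w=1$.

**Theorem 1.** *Assume (A1) and (A2). There is $\lambda_0>0$ such that, for $0<|\lambda|<\lambda_0$, the limit $\rho^{\rm inv}=\lim_{t\to\infty}\rho_t$ exists and does not depend on $\rho_0$. Moreover,*
$$
\|\rho^{\rm inv}-\rho^L\|\le\sup_{t\ge0}\|\rho_t-P_t\rho_0\|\le C\varepsilon_1(\lambda)\longrightarrow0\qquad(\lambda\to0).
$$

**Theorem 2.** *Let, in addition, $\zeta$ be a weight with $\int_0^\infty h\zeta<\infty$. For all sufficiently small $\lambda\neq0$ and all $t\ge0$,*
$$
\|\rho_t-\rho^{\rm inv}\|\le\|e^{\lambda^2tL}\rho_0-\rho^L\|+C\varepsilon_\zeta(\lambda)\sup_{0\le v\le t}\frac{e^{-\gamma\lambda^2v}}{\zeta(t-v)} . \tag{3}
$$

The constants do not depend on $\lambda$, $t$ or $\rho_0$. Theorem 1 contains the main theorem of [1], which is Theorem 1.4 there. Theorem 2 implies the rate in [1, Proposition 1.5], as we check in Section 5.

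### 1.3 Earlier work and what is new

Davies [3] justified the Markov approximation for times of order $\lambda^{-2}$. For thermal reservoirs, convergence as $t\to\infty$ at fixed $\lambda$ was proved by Jakšić and Pillet [4], Bach, Fröhlich and Sigal [5], Dereziński and Jakšić [6], and Fröhlich and Merkli [7]. Merkli [8, 9] proved that the Markov approximation holds uniformly in time. The works [4–9] rely on spectral analysis of a Liouvillian and assume more regularity than (A1).

De Roeck and Kupiainen [1] proved convergence under (A1) and (A2) alone, and developed their method further in [2]. To my knowledge, theirs is the only previous method that reaches this generality.

A separate, more elementary line of work bounds the error in master equations for Gaussian reservoirs. It includes Mozgunov and Lidar [10], Nathan and Rudner [11], and Agerskov and Nathan [12]; see [13, 14] for time-uniform bounds. Such bounds can confine $\rho_t$ to a small ball at late times. They do not show that $\rho_t$ converges, or that it forgets $\rho_0$ completely.

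**What is new is the proof.** We estimate the error of the Markov approximation for all multi-time correlation functions at once. Instead of bounding it by a small constant, we bound it by a small multiple of correlation functions with at most two more times. This estimate comes from a linear equation, so it also holds for the *difference* of two evolutions. If $d_n$ is a weighted norm of the difference of their $n$-time functions, we obtain
$$
d_n\le B\,(1+d_{n-1}+\varepsilon_w d_{n+2}).
$$
Unitarity makes the sequence $(d_n)$ bounded, and the inequality then closes in one line.

The proof in [1] uses a Dyson series, a discretization of time, operator-valued cumulants, a polymer resummation, spanning-tree estimates, Davies' theorem, spectral perturbation theory, and a final return to continuous time. We keep only the Dyson series, and use it only to derive an exact identity at finite time. We use no lemma of [1], and we do not assume Davies' theorem.

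**Borrowed ideas.** Identity (5) below is Gaussian integration by parts. Its use together with unitarity to bound the Born–Markov error appears in [11] and is iterated in [12]. The change of variables in Lemma 2 is classical first-order averaging. The geometric norm on $(d_n)$ is the one used for the Kirkwood–Salsburg equations [15]. Submultiplicative weights, and the use of trace conservation to gain decay, appear in [1].

## 2. A closed equation for correlation functions

A *history* is a finite set $X=\{(t_1,X_1),\dots,(t_n,X_n)\}$ of *insertions*, where $t_1<\dots<t_n$ are real and each $X_i$ is one of the maps $M_\alpha$. We write $|X|=n$ and allow $n=0$. A history is always evaluated at a time $t$ that is no earlier than any of its insertions. The earliest time involved is
$$
m(X,t)=t_1\quad\text{if }X\ne\emptyset,\qquad m(\emptyset,t)=t .
$$

Fix a starting time $t_0$ and a density matrix $\rho_0$, and let $\mathcal U_t=e^{-itH}(\cdot)\,e^{itH}$. If $m(X,t)\ge t_0$, define the matrix
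$$
\sigma_t(X)=\lim_\Lambda\operatorname{Tr}_R\big[\mathcal U_{t-t_n}X_n\cdots\mathcal U_{t_2-t_1}X_1\,\mathcal U_{t_1-t_0}(\rho_0\otimes\rho_R)\big].
$$
Otherwise set $\sigma_t(X)=0$. In particular, $\sigma_t(\emptyset)=\rho_{t-t_0}$ for $t\ge t_0$.

**Lemma 1.** *The limit exists, and $\|\sigma_t(X)\|\le1$. If $t$ is later than all insertions of $X$, then*
$$
\sigma_t\big(X\cup(t,M_\alpha)\big)=M_\alpha\,\sigma_t(X). \tag{4}
$$
*If $t_0\le s\le t$ and no insertion of $X$ is later than $s$, then*
$$
\sigma_t(X)=W_{t-s}\sigma_s(X)+\lambda^2\int_s^t dv\;W_{t-v}\sum_\alpha\int_0^\infty dr\;F_\alpha(r)\,\sigma_v\big(X\cup(v-r,M_\alpha)\big). \tag{5}
$$

In (5), two insertion times coincide only on a null set, which we ignore.

*Proof.* We may assume $m(X,t)\ge t_0$, since otherwise every term vanishes. In finite volume, (4) holds by definition. The norm bound holds because $\mathcal U_t$, $M_\alpha$ and $\operatorname{Tr}_R$ are trace-norm contractions. Both facts pass to the limit. We obtain the existence of the limit, and (5), from the Dyson series.

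*Convergence in finite volume.* Let $\Omega=(\rho_0\otimes\rho_R)^{1/2}$. The operator inside $\operatorname{Tr}_R$ equals $(U\Omega)(U'\Omega)^*$, where $U$ and $U'$ have the form
$$
e^{-i(t-t_n)H}A_n\cdots A_1e^{-i(t_1-t_0)H},\qquad A_i\in\{1,D_1,\dots,D_J\}.
$$
Let $U(t,u)$ be the part of this product between times $u$ and $t$, and let $U^0$ be the same product with $\lambda=0$. Duhamel's formula
$$
U(t,s)=U^0(t,s)-i\lambda\int_s^tU(t,u)\,V\,U^0(u,s)\,du
$$
holds on finite-particle vectors. These vectors are preserved by $V$ and $U^0$, and they include an eigenbasis of $\Omega$. We may therefore iterate the formula and apply it to $\Omega$.

The term of order $\ell$ and the remainder of order $\ell$ are integrals over a simplex of volume $(t-t_0)^\ell/\ell!$. Apart from the factor $(-i\lambda)^\ell$, each integrand is a sum of $J^\ell$ terms. Each term is a contraction applied to an operator of the form
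$$
\rho_0^{1/2}\otimes\Phi_{j_\ell}(u_\ell)\cdots\Phi_{j_1}(u_1)\rho_R^{1/2}.
$$
By Wick's rule, this operator has squared Hilbert–Schmidt norm at most $(2\ell-1)!!\,(\max_jf^\Lambda_{jj}(0))^\ell$. So the term and the remainder are both bounded by $\mathrm{const}^\ell/\sqrt{\ell!}$. The series for $U\Omega$ and $U'\Omega$ thus converge absolutely in Hilbert–Schmidt norm, and their product converges absolutely in trace norm.

*Wick's rule.* In this product, each $V$ acts either on the left, with coefficient $-i\lambda$, or on the right, with coefficient $i\lambda$. Taking $\operatorname{Tr}_R$ pairs the fields. Consider a pair consisting of $\Phi_k$ at time $u$ and $\Phi_j$ at time $v>u$. It contributes $f^\Lambda_{jk}(v-u)$ if the earlier field acts on the left, and $\overline{f^\Lambda_{jk}(v-u)}$ if it acts on the right. This factor does not depend on the side of the later field, so summing over that side gives $-i\lambda[D_j,\cdot\,]$.

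Thus each pair inserts $M_\alpha$ at time $u$ and $\lambda^2F_\alpha(v-u)$ at time $v$, summed over $\alpha$. For a set $Y$ of maps $Y_i$ placed at times $s_1<\dots<s_\ell$, write
$$
\sigma^0_t(Y)=W_{t-s_\ell}Y_\ell\cdots W_{s_2-s_1}Y_1W_{s_1-t_0}\rho_0 .
$$
We have shown that, in finite volume and with $f^\Lambda$ in place of $f$,
$$
\sigma_t(X)=\sum_{p\ge0}\lambda^{2p}\sum_{\alpha_1,\dots,\alpha_p}\ \int\limits_{\substack{t_0<u_i<v_i\\ v_1<\dots<v_p<t}}\sigma_t^0\Big(X\cup\bigcup_{i=1}^p\big\{(u_i,M_{\alpha_i}),\,(v_i,F_{\alpha_i}(v_i-u_i))\big\}\Big)\,du\,dv. \tag{6}
$$
By (1), the $p$-th term has norm at most $\big(4\lambda^2T\int_0^Th^\Lambda\big)^p/p!$, where $T=t-t_0$ and $h^\Lambda=\sum_{j,k}|f^\Lambda_{jk}|$. By dominated convergence, the limit in $\Lambda$ exists and is given by (6).

*The identity.* In (6), the term $p=0$ and the contributions with $v_p<s$ sum to $W_{t-s}\sigma_s(X)$. In the other contributions, fix the last pair $(u_p,v_p,\alpha_p)=(v-r,v,\alpha)$. The remaining pairs range over all configurations in $[t_0,v]$. By (6) again, summing over them gives
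$$
\lambda^2\,W_{t-v}F_\alpha(r)\,\sigma_v\big(X\cup(v-r,M_\alpha)\big).
$$
Values $r>v-t_0$ contribute zero to (5) by our convention. This proves (5). ∎

The reservoir plays no further role. From here on we use only (1), (2) and the statement of Lemma 1.

## 3. The Markov approximation after the last insertion

Fix $K\ge1$, and let $0<|\lambda|\le1$. Call a weight $w$ *admissible* if it is bounded and
$$
\int_0^\infty hw\le K,\qquad w(t)\le e^{\gamma\lambda^2t}\quad(t\ge0).
$$
From now on, the constants $B,C,c$ depend only on the model and on $K$. In particular, they do not depend on $\lambda$, $n$ or $\sup w$.

Let $\delta$ be either one family $\sigma$ or a difference $\sigma-\sigma'$ of two such families, with all starting times $\le0$. By linearity, $\delta$ satisfies (4), and it satisfies (5) for $s\ge0$. Define
$$
d_n=\sup_{|X|\le n,\ t}\ w\big(m(X,t)\big)\,\|\delta_t(X)\| .
$$
By Lemma 1, $d_n\le2\sup w$ for all $n$.

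**Lemma 2.** *Let $w$ be admissible and $0\le\tau\le t$. If $|X|\le n$ and no insertion of $X$ is later than $\tau$, then*
$$
w\big(m(X,t)\big)\,\big\|\delta_t(X)-P_{t-\tau}\,\delta_\tau(X)\big\|\le C\varepsilon_w\,d_{n+2}.
$$

*Proof.* For $\tau\le u\le t$, put
$$
x_u=\delta_u(X),\qquad b_u=d_{n+2}\big/w(m(X,u)).
$$
Moving the earliest time back by at most $\ell$ costs at most a factor $w(\ell)$, because $w(m)\le w(\ell)\,w(m-\ell)$. This has two consequences. First,
$$
\|x_u\|\le b_u\le w(t-u)\,b_t\le e^{\gamma\lambda^2(t-u)}\,b_t. \tag{7}
$$
Second, suppose that $Y$ is $X$ with at most two extra insertions. If $v$ and the times of the extra insertions are all at least $u-\ell$, where $\ell\ge0$, then
$$
\|\delta_v(Y)\|\le w(\ell)\,b_u. \tag{8}
$$

*Step 1: remove the memory.* By (5), $x_u$ is absolutely continuous, and for almost every $u$,
$$
\dot x_u=(L_0+\lambda^2G)x_u+\lambda^2\xi_u,\qquad \xi_u=\sum_\alpha\int_0^\infty F_\alpha(r)\,\Delta_\alpha(u,r)\,dr,
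$$
where
$$
\Delta_\alpha(u,r)=\delta_u(Y)-W_rM_\alpha W_{-r}\,x_u,\qquad Y=X\cup(u-r,M_\alpha).
$$
By (8), we always have $\|\Delta_\alpha(u,r)\|\le2w(r)b_u$.

If $r<u-\tau$, the new insertion is the last one, so $\delta_{u-r}(Y)=M_\alpha x_{u-r}$ by (4). Therefore
$$
\Delta_\alpha(u,r)=\big[\delta_u(Y)-W_r\delta_{u-r}(Y)\big]-W_rM_\alpha W_{-r}\big[x_u-W_rx_{u-r}\big].
$$
Each bracket is the integral term of (5) over the interval $[u-r,u]$. By (1) and (8), each has norm at most
$$
\lambda^2r\int_0^\infty4h(r')\,w(r+r')\,b_u\,dr'\le4K\lambda^2r\,w(r)\,b_u .
$$
So for $r<u-\tau$ we have $\|\Delta_\alpha(u,r)\|\le8K\min(1,\lambda^2r)\,w(r)b_u$. Integrating over $r$ gives
$$
\operatorname{Tr}\xi_u=0,\qquad \|\xi_u\|\le C\,b_u\Big(\varepsilon_w+\int_{u-\tau}^\infty h(r)w(r)\,dr\Big). \tag{9}
$$

*Step 2: average and integrate.* Let $L_0=\sum_\mu\mu\,\Pi_\mu$ be the spectral decomposition of $L_0$. Then $L=\sum_\mu\Pi_\mu G\Pi_\mu$. Set
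$$
Q=\sum_{\mu\ne\nu}\frac{\Pi_\mu G\Pi_\nu}{\mu-\nu},\qquad\text{so that}\qquad L_0Q-QL_0=G-L .
$$
Each $\Pi_\mu$ is a polynomial in $L_0$, so it preserves tracelessness. Hence $Q$, like $G$ and $L$, has traceless range. The function $y_u=(1+\lambda^2Q)x_u$ satisfies
$$
\dot y_u=(L_0+\lambda^2L)y_u+\lambda^2g_u,\qquad g_u=(1+\lambda^2Q)\xi_u+\lambda^2(QG-LQ)x_u .
$$
Duhamel's formula gives
$$
x_t-P_{t-\tau}x_\tau=\lambda^2\big(P_{t-\tau}Qx_\tau-Qx_t\big)+\lambda^2\int_\tau^tP_{t-u}\,g_u\,du .
$$
Both $Qx_\tau$ and $g_u$ are traceless, so the decay in (2) applies to them. With (7) and (9), we get
$$
\|x_t-P_{t-\tau}x_\tau\|\le Cb_t\Big[\lambda^2+\int_\tau^t\lambda^2e^{-\gamma\lambda^2(t-u)}\Big(\varepsilon_w+\int_{u-\tau}^\infty h(r)w(r)\,dr\Big)du\Big].
$$
On $[\tau,t]$, the measure $\lambda^2e^{-\gamma\lambda^2(t-u)}du$ has total mass at most $1/\gamma$. It gives mass at most $\min(1/\gamma,\lambda^2r)$ to the set $\{u\le\tau+r\}$. By Fubini's theorem, the square bracket is at most
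$$
\lambda^2+\frac{\varepsilon_w}{\gamma}+\int_0^\infty h(r)w(r)\min(1/\gamma,\lambda^2r)\,dr\le C\varepsilon_w .
$$
This proves the lemma. ∎

## 4. Proof of Theorem 1

**Lemma 3.** *There is $c>0$ such that the following holds whenever $w$ is admissible and $\varepsilon_w\le c$. For any two initial density matrices $\rho_0,\rho_0'$ and all $s,t\ge0$,*
$$
\|\rho_t-\rho'_{t+s}\|\le \frac{C}{w(t)}, \tag{10}
$$
$$
\|\rho_t-\rho'_{t+s}-P_t(\rho_0-\rho'_s)\|\le \frac{C\varepsilon_w}{w(t)}. \tag{11}
$$

*Proof.* Let $\sigma$ start from $\rho_0$ at time $0$, and let $\sigma'$ start from $\rho_0'$ at time $-s$. Take $\delta=\sigma-\sigma'$, so that $\delta_t(\emptyset)=\rho_t-\rho'_{t+s}$ for $t\ge0$. We claim that, with $d_{-1}=0$ and some constant $B\ge1$,
$$
d_n\le B\,(1+d_{n-1}+\varepsilon_w\,d_{n+2})\qquad(n\ge0). \tag{12}
$$
To see this, we bound $w(m(X,t))\|\delta_t(X)\|$ for $|X|\le n$ in three cases.

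- **$m(X,t)\le0$.** The weight equals 1, so the quantity is at most 2.
- **$X=\emptyset$ and $t>0$.** Apply Lemma 2 with $\tau=0$. The matrix $\delta_0(\emptyset)=\rho_0-\rho'_s$ is traceless, so $w(t)\|P_t\delta_0(\emptyset)\|\le C$ by (2). The quantity is at most $C+C\varepsilon_wd_{n+2}$.
- **$X\neq\emptyset$ and $m(X,t)>0$.** Apply Lemma 2 with $\tau$ the time of the last insertion. Let $X'$ be $X$ without that insertion. Then $m(X',\tau)=m(X,t)$, and $\|\delta_\tau(X)\|\le\|\delta_\tau(X')\|$ by (4). Since $\|P_{t-\tau}\|\le C$, the quantity is at most $Cd_{n-1}+C\varepsilon_wd_{n+2}$.

This proves (12). Now let $A=\sup_{n\ge0}(2B)^{-n}d_n$, which is finite because $d_n\le2\sup w$. Multiplying (12) by $(2B)^{-n}$ gives
$$
A\le B+\tfrac12A+4B^3\varepsilon_wA .
$$
If $\varepsilon_w\le c:=1/(16B^3)$, then $A\le4B$. Hence $d_0\le4B$, which gives (10). Also $d_2\le16B^3$, so Lemma 2 with $X=\emptyset$ and $\tau=0$ gives (11). ∎

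**Proof of Theorem 1.** Take $K=1+\int_0^\infty h$. Choose $\lambda_0\le1$ such that $\varepsilon_1(\lambda)<c$ for $0<|\lambda|<\lambda_0$, and fix such a $\lambda$.

Given $N>1$, consider the weight
$$
w(t)=\min(N,e^{\kappa t}).
$$
As $\kappa\downarrow0$, dominated convergence gives $\int_0^\infty hw\to\int_0^\infty h$ and $\varepsilon_w\to\varepsilon_1$. So for some $\kappa>0$, the weight is admissible and $\varepsilon_w\le c$. By (10),
$$
\|\rho_t-\rho'_{t+s}\|\le C/N\qquad\text{for all }t\ge\kappa^{-1}\log N,\quad s\ge0 .
$$
Here $N$ is arbitrary and $C$ does not depend on it. Taking $\rho_0'=\rho_0$ shows that $\rho_t$ is Cauchy as $t\to\infty$. Taking $s=0$ shows that its limit $\rho^{\rm inv}$ does not depend on $\rho_0$.

Finally, apply Lemma 2 to $\delta=\sigma$, with $w=1$, $t_0=\tau=0$ and $X=\emptyset$. In this case $d_2\le1$, so
$$
\|\rho_t-P_t\rho_0\|\le C\varepsilon_1\qquad(t\ge0).
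$$
Since $P_t\rho_0\to\rho^L$ by (2), letting $t\to\infty$ completes the proof. ∎

## 5. The rate of convergence

**Proof of Theorem 2.** Take $K=1+\int_0^\infty h\zeta$ and
$$
w(t)=\inf_{v\ge0}e^{\gamma\lambda^2v}\,\zeta(t-v).
$$
This is a weight, since it inherits monotonicity and submultiplicativity from $\zeta$. For $t\ge0$, the choices $v=0$ and $v=t$ give $w(t)\le\min(\zeta(t),e^{\gamma\lambda^2t})$. Values $v>t$ do not lower the infimum, so $1/w(t)$ is the supremum in (3).

For every $N\ge1$, the weight $\min(w,N)$ is admissible, and $\varepsilon_{\min(w,N)}\le\varepsilon_\zeta$. Take $\lambda$ so small that $\varepsilon_\zeta\le c$ and Theorem 1 applies. Letting $N\to\infty$ and $s\to\infty$ in (11) gives
$$
\|\rho_t-\rho^{\rm inv}-P_t(\rho_0-\rho^{\rm inv})\|\le C\varepsilon_\zeta/w(t).
$$
By (2) and Theorem 1,
$$
\|P_t(\rho^L-\rho^{\rm inv})\|\le C\varepsilon_1e^{-2\gamma\lambda^2t}\le C\varepsilon_\zeta/w(t).
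$$
Since $\|P_t(\rho_0-\rho^L)\|=\|e^{\lambda^2tL}\rho_0-\rho^L\|$, the triangle inequality gives (3). ∎

**Deduction of [1, Proposition 1.5].** That proposition also assumes $\int_0^\infty e^{-\kappa s}\zeta(s)\,ds<\infty$ for every $\kappa>0$. (Resetting $\zeta(0)=1$ to match our definition of a weight is harmless.) By monotonicity,
$$
e^{-\kappa v}\zeta(v)\le\kappa\int_v^\infty e^{-\kappa s}\zeta(s)\,ds,
$$
so $e^{-\kappa v}\zeta(v)$ is bounded on $[0,\infty)$ for every $\kappa>0$. For $0<\theta\le1$ and $0\le v\le t$, we have $\zeta(\theta t)\le\zeta(\theta v)\,\zeta(t-v)$. Hence
$$
\sup_{0\le v\le t}\frac{e^{-\gamma\lambda^2v}}{\zeta(t-v)}\le\frac1{\zeta(\theta t)}\ \sup_{v\ge0}\,e^{-\gamma\lambda^2v}\zeta(\theta v). \tag{13}
$$
The time $\mathfrak t_L$ in [1] satisfies $\|e^{sL}\rho_0-\rho^L\|\le e^{-s/\mathfrak t_L}$ for $s>\mathfrak t_L$. Choose $\theta=\lambda^2/(2\mathfrak t_L)$. Then the last supremum in (13) is finite and independent of $\lambda$, and (3) yields
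$$
\|\rho_t-\rho^{\rm inv}\|\le e^{-\lambda^2t/\mathfrak t_L}+\frac{C'\,\varepsilon_\zeta(\lambda)}{\zeta\big(\lambda^2t/(2\mathfrak t_L)\big)}\qquad(t>\mathfrak t_L\lambda^{-2}),
$$
with $C'$ independent of $\lambda$ and $t$. Since $\varepsilon_\zeta(\lambda)\to0$, this is the bound of [1].

Two other choices give decay rates directly. Taking $\theta=1$ in (13) gives $\|\rho_t-\rho^{\rm inv}\|=O(1/\zeta(t))$ at fixed small $\lambda$. If $\int_0^\infty h(r)e^{\kappa r}dr<\infty$ for some $\kappa>0$, then (3) with $\zeta(t)=e^{\kappa t}$ gives $\|\rho_t-\rho^{\rm inv}\|\le Ce^{-\gamma\lambda^2t}$ for small $\lambda$.
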